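\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title[Cluster categories without smoothness]{Cluster categories for Gorenstein algebras and non-smooth Calabi-Yau dg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\RHom}{\operatorname{\mathsf{RHom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\rad}{\operatorname{\mathsf{rad}}}
\newcommand{\sCM}{\underline{\mathsf{CM}}\,}
\newcommand{\sHom}{\underline{\mathsf{Hom}}}
\newcommand{\sEnd}{\underline{\mathsf{End}}}
\newcommand{\ten}{\otimes}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
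\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We remove homological smoothness from Amiot's construction of generalized cluster categories. Let $\G$ be a Gorenstein bimodule $(d+1)$-CY dg algebra whose homology is finite-dimensional in each degree and vanishes in positive degrees. For every integer $d$, we prove that its cluster category and its singularity category are $\Hom$-finite and $d$-CY, and that one of them is a reduction of the other. For $d\geq 2$, the object $\G$ is $d$-rigid with endomorphism algebra $H^0\G$, and the Iyama-Yoshino reduction of the cluster category at $\G$ is the singularity category. The theorem of Amiot and Guo is the case where this reduction is zero. The Gorenstein hypothesis is necessary, and every dg $2$-CY category generated by a maximal rigid object is obtained in this way. We apply these results to finite-dimensional algebras of self-injective dimension $\leq d$ and of arbitrary global dimension. In particular, we associate a $\Hom$-finite $2$-CY category with a maximal rigid object to each symmetrizable Cartan matrix with an acyclic orientation.
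\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The cluster category of a hereditary algebra \cite{BMRRT} is a $2$-Calabi-Yau ($2$-CY for short) triangulated category with a cluster-tilting object. Amiot \cite[Theorem 2.1]{Ami} showed that such a category can be attached to any dg algebra $\G$ such that

\hspace{.2in}- $\G$ is homologically smooth;

\hspace{.2in}- $H^p\G$ vanishes for $p>0$ and $H^0\G$ is finite-dimensional;

\hspace{.2in}- $\G$ is bimodule $3$-CY.\\
Namely, the quotient $\per\G/\Dd^b\G$ is $\Hom$-finite and $2$-CY, and $\G$ becomes a cluster-tilting object with endomorphism algebra $H^0\G$. From this she obtained the cluster categories of Jacobi-finite quivers with potential, and those of algebras $A$ of global dimension $\leq 2$ with $\Ext^2_A(DA,A)$ nilpotent \cite[Theorem 4.10]{Ami}.

This theorem has been extended to higher dimensions by Guo \cite{Guo}, to Calabi-Yau triples by Iyama and Yang \cite{IYa1}, and to relative Calabi-Yau structures by Wu \cite{Wu}. Plamondon \cite{Pla} studied what remains of it for Jacobi-infinite quivers with potential. Hanihara and Iyama \cite{HI} replaced algebras of global dimension $\leq d$ by $d$-silting objects. Converse statements can be found in \cite{KY}, \cite{KL} and \cite{Tom}. In all these results the finite-dimensional dg modules are perfect. This excludes the $2$-CY categories whose maximal rigid objects are not cluster-tilting (cf. \cite{BIKR}, \cite{BMV}). It also excludes the algebras which Geiss, Leclerc and Schr\"oer \cite{GLS1} attach to symmetrizable Cartan matrices, since these usually have infinite global dimension.

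In this article we drop smoothness. We keep two of its consequences in the situation above: each space $H^p\G$ is finite-dimensional, and $\G$ is Gorenstein, in the sense that $\RHom(L,\G)$ is finite-dimensional for each simple module $L$. We allow $\G$ to be bimodule $(d+1)$-CY for an arbitrary integer $d$. In general neither of the categories $\per\G$ and $\Dd^b\G$ contains the other. So we consider the thick subcategory $\Tt$ that they generate, and its two quotients
$$\Cc=\Tt/\Dd^b\G \qquad\text{and}\qquad \Ss=\Tt/\per\G,$$
the cluster category and the singularity category. We prove that both are $\Hom$-finite and $d$-CY (Theorem~\ref{thmCY}). Our main result compares them (Theorem~\ref{thmmain}). For $d\geq 2$, the object $\G$ is $d$-rigid in $\Cc$, its endomorphism algebra is $H^0\G$, and there is a triangle equivalence
$$\{X\in\Cc\mid \Hom_\Cc(\G,X[i])=0 \text{ for } 0<i<d\}/[\G]\ \xrightarrow{\ \sim\ }\ \Ss .$$
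Thus the singularity category measures exactly how far $\G$ is from being cluster-tilting. For smooth $\G$ we have $\Ss=0$ and we recover the theorem of Amiot and Guo. For $d\leq 0$ the roles are exchanged, and $\Cc$ is equivalent to the subcategory of $\Ss$ perpendicular to the simple modules.

We then show that the hypotheses are the natural ones. For $d\geq 1$, the Gorenstein condition follows from the conclusions for $\G$ and $\G^{op}$ (Proposition~\ref{necessity}). Moreover, each $\Hom$-finite idempotent complete dg $2$-CY category generated by a maximal rigid object is of the form $\Cc$ (Theorem~\ref{converse}). We do not decide whether the Gorenstein condition follows from the other hypotheses. A positive answer would imply Tachikawa's second conjecture for symmetric algebras (Remark~\ref{tachikawa}).

Finally, we treat Iwanaga-Gorenstein algebras $A$ of self-injective dimension $\leq d$ such that $\Ext^d_A(DA,A)$ is nilpotent. We get a $\Hom$-finite $d$-CY category $\Cc_A$ in which $A$ is $d$-rigid. It has a $d$-cluster-tilting object if and only if the global dimension of $A$ is finite (Theorem~\ref{thmalg}). For $d=2$ one might expect $A$ to be always maximal rigid. This is false, but it holds for all the algebras of \cite{GLS1} (Theorem~\ref{thmmax} and Corollary~\ref{corGLS}).

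Several ideas are borrowed from earlier work. The fundamental domain for $\Cc$ extends those of \cite{Ami} and \cite{Guo}. The one for $\Ss$, and the description of its morphisms by Tate cohomology, extend results of Buchweitz \cite{Buc}. Iyama and Yang \cite{IYa2} gave a common framework for such descriptions of a single quotient. The singularity category of a proper Gorenstein dg algebra, which is the case $\Cc=0$, was studied by Jin \cite{Jin}. Singularity and cosingularity categories appear together in the Koszul duality of Greenlees and Stevenson \cite{GS}. The dependence of our main theorem on the sign of $d$ is analogous to Orlov's theorem for graded Gorenstein rings \cite{Orl}, with reductions in place of semiorthogonal decompositions.

\subsection*{Plan of the paper}
In Section 1 we establish Serre duality in the two quotients. In Section 2 we construct their fundamental domains and prove the main theorem. Section 3 contains the converse statements. In Section 4 we define the cluster category of an Iwanaga-Gorenstein algebra. The last section deals with maximal rigidity and with symmetrizable Cartan matrices.

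\subsection*{Notations}
We work over an arbitrary field $k$ and write $D=\Hom_k(?,k)$. Modules are right modules unless otherwise stated. For a dg algebra $\G$, we write $\Dd=\Dd\G$ for the derived category and $\langle X\rangle$ for the thick subcategory generated by $X$. We put $\per\G=\langle\G\rangle$ and $\G^e=\G^{op}\ten_k\G$. The subcategory $\Dd^b\G$ consists of the dg modules with finite-dimensional total homology. The subcategories $\Dd_{\leq a}$ and $\Dd_{\geq a}$, and the words `bounded above' and `bounded below', refer to homology. A complex is \emph{locally finite} if each of its homology spaces is finite-dimensional. Tensor products of dg modules are derived. They are taken over $\G$ when there is no subscript, and the same holds for $\RHom$.

A $\Hom$-finite triangulated category is \emph{$d$-CY} if there are bifunctorial isomorphisms $D\Hom(X,Y)\simeq\Hom(Y,X[d])$. In such a category, an object $T$ is \emph{$d$-rigid} if $\Hom(T,T[i])=0$ for $0<i<d$. It is \emph{$d$-cluster-tilting} if moreover each $X$ with $\Hom(T,X[i])=0$ for $0<i<d$ lies in $\add T$. We omit $d$ when $d=2$. A rigid object $T$ is \emph{maximal rigid} if $T\oplus X$ is rigid only for $X\in\add T$. We write $[T]$ for the ideal of morphisms which factor through $\add T$.

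\section{Serre duality in two quotient categories}

\subsection{Gorenstein Calabi-Yau dg algebras}

Let $\G$ be a dg algebra and $d$ an integer. We put $n=d+1$ and $S=H^0\G/\rad H^0\G$.

\begin{dfn}
We say that $\G$ is \emph{Gorenstein $n$-CY} if it has the following properties:
\begin{itemize}
\item[(i)] $H^p\G=0$ for $p>0$;
\item[(ii)] $\G$ is locally finite;
\item[(iii)] $\RHom_{\G^e}(\G,\G^e)\simeq\G[-n]$ in $\Dd(\G^e)$;
\item[(iv)] the complexes $\RHom_\G(S,\G)$ and $\RHom_{\G^{op}}(S,\G)$ have finite-dimensional total homology.
\end{itemize}
\end{dfn}

The dg algebras of \cite[Theorem 2.1]{Ami} are Gorenstein $3$-CY. Indeed (ii) is \cite[Lemma 2.5]{Ami}, and (iv) follows from the duality $D\Hom(S,\G[i])\simeq\Hom(\G[i],S[3])$ recalled in \cite[Section 2]{Ami}, applied to $\G$ and to $\G^{op}$.

Suppose that (i) and (ii) hold. We may then assume that $\G^p=0$ for $p>0$, so that the usual truncations define a $t$-structure on $\Dd$. We denote by $\Tt$ the thick subcategory of $\Dd$ generated by $\G$ and $\Dd^b\G=\langle S\rangle$. Its objects are bounded above and locally finite, and it is stable under truncations. We call
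$$\Cc=\Cc(\G)=\Tt/\Dd^b\G\qquad\text{and}\qquad \Ss=\Ss(\G)=\Tt/\per\G$$
the \emph{cluster category} and the \emph{singularity category} of $\G$. This section is devoted to the following result.

\begin{thm}\label{thmCY}
If $\G$ is Gorenstein $(d+1)$-CY, then $\Cc$ and $\Ss$ are $\Hom$-finite and $d$-CY.
\end{thm}

We will use two standard consequences of (i) and (ii).
\begin{itemize}
\item[(F1)] Let $X$ be bounded above and locally finite, and let $j\in\mathbb Z$. There is a morphism $P\to X$ whose cone lies in $\Dd_{\leq -j}$, where $P$ is a finite iterated extension of objects of $\add\G[i]$ with $i<j$. (One kills the top homology repeatedly.)
\item[(F2)] If $X\in\Dd_{\leq a}$ and $Y$ is a left module in $\Dd_{\leq b}$, then $X\ten Y$ lies in $\Dd_{\leq a+b}$. Its homology in degree $a+b$ is the ordinary tensor product of $H^aX$ and $H^bY$ over $H^0\G$. It is locally finite if $X$ and $Y$ are. In particular, $S\ten Y$ and $Y$ have the same top degree.
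\end{itemize}

\subsection{A self-dual bimodule}

We assume (i) and (ii). We call a dg module $X$ \emph{local} if $\RHom(S,X)=0$.

\begin{lem}\label{lemlocal}
Suppose that $\Hom(S,X[i])=0$ for $i>a$. Then $\Hom(Y,X[i])=0$ for all $i>a$ and all $Y\in\Dd_{\geq0}$. In particular, $\RHom(Y,X)$ vanishes if $X$ is local and $Y$ is bounded below.
\end{lem}

\begin{proof}
Each $H^0\G$-module has a finite filtration with semisimple quotients. So $\Hom((H^pY)[-p],X[i])=0$ whenever $i+p>a$. Hence the inverse system $\Hom(\tau_{\leq j}Y,X[i])$, $j\geq 0$, is zero for $i>a$ and constant for $i=a$. Since $Y$ is the homotopy colimit of the $\tau_{\leq j}Y$, the Milnor sequence gives the result.
\end{proof}

\begin{prop}\label{propE}
\begin{enumerate}
\item Condition (iii) and the finiteness of $\RHom_\G(S,\G)$ hold together if and only if there is a triangle in $\Dd(\G^e)$
\begin{equation}\label{triE}
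D\G[-n]\xrightarrow{\ \eps\ }\G\longrightarrow E\longrightarrow D\G[-d]
\end{equation}
such that $E$ is local as a right module.
\item Suppose that $\G$ is Gorenstein $n$-CY. For each such triangle, $E$ is also local as a left module, and $DE\simeq E[d]$ in $\Dd(\G^e)$. Moreover $L\ten E=0$ and $E\ten L'=0$ for all $L\in\Dd^b\G$ and $L'\in\Dd^b\G^{op}$.
\end{enumerate}
\end{prop}

\begin{proof}
By (i) and (ii), the canonical maps $\G\to DD\G$ and $\G\ten_k\G\to\Hom_k(D\G,\G)$ are quasi-isomorphisms. So we have isomorphisms of bimodules
$$\RHom(D\G,D\G)\simeq\G\qquad\text{and}\qquad\RHom_{\G^e}(\G,\G^e)\simeq\RHom(D\G,\G).$$

\textit{Step 1: A triangle (\ref{triE}) implies the two conditions.}\smallskip\\
By Lemma~\ref{lemlocal}, the morphism $\eps$ induces isomorphisms $\G[-n]\simeq\RHom(D\G,\G)$ and $DS[-n]\simeq\RHom(S,\G)$.\medskip

\textit{Step 2: If $\RHom(S,X)$ has finite-dimensional total homology, there is a morphism $R\to X$ with $R\in\langle D\G\rangle$ whose cone is local.}\smallskip\\
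We use induction on this total dimension. If it is not zero, let $a$ be maximal with $\Hom(S,X[a])\neq0$. Choose a simple module $L$ and a non-zero morphism $u:L\to X[a]$. Let $I$ be the direct factor of $D\G$ such that $H^0I$ is the injective envelope of $L$. The cone of $L\to I$ lies in $\Dd_{\geq0}$, so $u$ extends to $I$ by Lemma~\ref{lemlocal}. The complex $\RHom(S,I)$ is $\Hom(S,L)$ placed in degree $0$. It maps injectively to $\Hom(S,X[a])$, because each non-zero morphism $S\to L$ is a split epimorphism. Thus the induction hypothesis applies to the cone of $I[-a]\to X$, and we conclude by the octahedral axiom.\medskip

\textit{Step 3: The two conditions imply the existence of (\ref{triE}).}\smallskip\\
Let $\eps$ be the evaluation morphism
$$D\G[-n]\simeq\RHom(D\G,\G)\ten D\G\longrightarrow\G,$$
and take $R\to\G$ as in Step 2. The evaluation $\RHom(D\G,R)\ten D\G\to R$ is invertible since $R\in\langle D\G\rangle$. The morphism $\RHom(D\G,R)\to\RHom(D\G,\G)$ is invertible by Lemma~\ref{lemlocal}. So in $\Dd\G$ the morphism $\eps$ is isomorphic to $R\to\G$, and its cone is local.\medskip

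\textit{Step 4: Proof of (2).}\smallskip\\
We have $\RHom_{\G^e}(D\G,E)\simeq\RHom_{\G^e}(\G,\RHom(D\G,E))=0$. Therefore $\eps$ freely generates $\Hom_{\Dd\G^e}(D\G[-n],\G)$ over the ring $Z=\End_{\Dd\G^e}(D\G)$. By duality $Z$ is anti-isomorphic to the zeroth Hochschild cohomology of $\G$, so it is commutative.

Applying (1) to $\G^{op}$, we get a morphism $\eps_1$ whose cone is local as a left module. It is also a free generator. So $\eps_1=\eps u_1$ for a unit $u_1\in Z$, and $E$ is local on both sides.

The morphism $\eps'=(D\eps)[-n]:D\G[-n]\to\G$ has cone $DE[-d]$. Write $\eps'=\eps u$. Dualizing once more gives $\eps=u'\eps u$ for an endomorphism $u'$ of the bimodule $\G$. Write $u'\eps=\eps v$ with $v\in Z$. Then $vu=1$, so $u$ is a unit and $DE[-d]\simeq E$.

Finally $D(L\ten E)\simeq\RHom(L,DE)=0$, and likewise on the other side.
\end{proof}

Until the end of Section 2, the dg algebra $\G$ is Gorenstein $n$-CY and a triangle (\ref{triE}) is fixed. For a right or left dg module $X$ we put $X^*=\RHom(X,\G)$.

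\begin{lem}\label{lemdual}
The category $\Tt$ is $\Hom$-finite. For $X\in\Tt$, the left module $X^*$ lies in the category $\Tt$ associated with $\G^{op}$, the morphism $X\to X^{**}$ is invertible, and $X\ten E$ is local. Moreover there is a functorial triangle
\begin{equation}\label{triX}
D(X^*)[-n]\longrightarrow X\longrightarrow X\ten E\longrightarrow D(X^*)[-d],
\end{equation}
whose first term is bounded below and locally finite.
\end{lem}

\begin{proof}
Let $L$ and $L'$ be in $\Dd^b\G$. The morphism $\eps$ induces $DL[-n]\simeq L^*$, and $\RHom(L,L')\simeq D(L\ten DL')$ is locally finite by (F2). The morphism $L\to L^{**}$ identifies with the composition
$$L\simeq DDL\simeq\RHom_{\G^{op}}(DL[-n],D\G[-n])\xrightarrow{\ \eps_*\ }\RHom_{\G^{op}}(DL[-n],\G).$$
It is invertible because $E$ is local as a left module. We also have $L\ten E=0$. So the assertions preceding (\ref{triX}) hold on the generators of $\Tt$, hence on $\Tt$.

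By adjunction $D(X\ten D\G)\simeq X^*$. As $X^*$ is locally finite, the canonical morphism $X\ten D\G\to D(X^*)$ is invertible. We obtain (\ref{triX}) by tensoring $X$ with (\ref{triE}).
\end{proof}

\subsection{Morphisms in the quotients}

For arbitrary dg modules $X$ and $Y$, let $K(X,Y)$ be the cone of the canonical morphism
$$\alpha_{X,Y}:Y\ten X^*\longrightarrow\RHom(X,Y).$$
Computed with cofibrant models, it is a dg bifunctor. It is acyclic if $X$ or $Y$ is perfect.

\begin{prop}\label{prophom}
For $X$ and $Y$ in $\Tt$, the complex $K(X,Y\ten E)$ is acyclic, and there are bifunctorial isomorphisms
$$\Hom_\Cc(X,Y)\simeq\Hom_\Dd(X,Y\ten E)\qquad\text{and}\qquad\Hom_\Ss(X,Y)\simeq H^0K(X,Y).$$
\end{prop}

\begin{proof}
The morphism $Y\ten E\ten X^*\to\RHom(X,Y\ten E)$ is invertible for $X=\G$, and both sides vanish for $X\in\Dd^b\G$. This gives the first assertion.

The space $\Hom_\Cc(X,Y)$ is the colimit of the spaces $\Hom_\Dd(X',Y)$ over the morphisms $X'\to X$ with cone in $\Dd^b\G$. For any fixed $j$, those with $X'\in\Dd_{\leq -j}$ are cofinal. If $j$ is large, the triangle (\ref{triX}) for $Y$ gives
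$$\Hom_\Dd(X',Y)\simeq\Hom_\Dd(X',Y\ten E)\simeq\Hom_\Dd(X,Y\ten E),$$
where the second isomorphism holds since $Y\ten E$ is local.

The space $\Hom_\Ss(X,Y)$ is the colimit of the spaces $\Hom_\Dd(X,Y')$ over the morphisms $Y\to Y'$ with perfect cone. By (F1), those with $Y'\in\Dd_{\leq-j}$ are cofinal. If $j$ is large, then $Y'\ten X^*\in\Dd_{\leq-1}$, and so
$$\Hom_\Dd(X,Y')\simeq H^0K(X,Y')\simeq H^0K(X,Y).\qedhere$$
\end{proof}

\subsubsection*{Proof of Theorem \ref{thmCY}}
Let $X$ and $Y$ be in $\Tt$. The complex $\RHom(X,Y\ten E)$ is locally finite, since this is true when $X$ and $Y$ are generators of $\Tt$. The complex $K(X,Y)$ is locally finite by (F2) and Lemma~\ref{lemdual}. So $\Cc$ and $\Ss$ are $\Hom$-finite. It is enough to construct dualities which are functorial on $\Tt$, since they are then functorial on its localizations.\medskip

\textit{Step 1: The category $\Cc$ is $d$-CY.}\smallskip\\
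The first assertion of Proposition~\ref{prophom} for $\G^{op}$, together with $X\simeq X^{**}$, gives
$$D(E\ten X^*)\simeq\RHom_{\G^{op}}(X^*,E[d])\simeq X\ten E[d].$$
Hence we have
$$D\RHom(X,Y\ten E)\simeq D(Y\ten E\ten X^*)\simeq\RHom(Y,X\ten E[d]),$$
and we take $H^0$.\medskip

\textit{Step 2: The category $\Ss$ is $d$-CY.}\smallskip\\
Since $K(X,Y\ten E)$ is acyclic, $\eps$ induces $K(X,Y\ten D\G)\simeq K(X,Y)[n]$. Consider the square of dg bifunctors
$$\xymatrix@C=3.5pc{Y\ten D\G\ten X^*\ar[r]^-{\alpha}\ar[d]_\beta & \RHom(X,Y\ten D\G)\ar[d]^\gamma\\ D\RHom(Y,X)\ar[r]^-{D\alpha_{Y,X}} & D(X\ten Y^*).}$$
Here $\gamma$ is induced by the isomorphism $Y\ten D\G\to D(Y^*)$, and $\beta(y\ten\lambda\ten\xi)(f)=\lambda(\xi(f(y)))$, with the Koszul sign rule understood. The square commutes: both compositions send $y\ten\lambda\ten\xi$ to the linear form $x\ten\eta\mapsto\lambda(\xi(x)\eta(y))$. The transpose of $\beta$ is the canonical isomorphism
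$$\RHom(Y,X)\longrightarrow\RHom(Y,X^{**})\simeq D(Y\ten D\G\ten X^*).$$
As its source is locally finite, $\beta$ is invertible. Comparing the cones of the two rows, we get $K(X,Y)[n]\simeq(DK(Y,X))[1]$. Thus $DK(Y,X)\simeq K(X,Y[d])$. \qed

\subsubsection*{Examples}
Let $\G_0$ be Gorenstein $n$-CY, with bimodule $E_0$. Let $B$ be a finite-dimensional dg algebra in degrees $\leq0$ such that $DB[b]\simeq B$ as bimodules. Then $\G_0\ten_kB$ is Gorenstein $(n-b)$-CY. Indeed $\RHom_{\G_0\ten_k B}(S,E_0\ten_kDB)\simeq\RHom_{\G_0}(S,E_0)$ vanishes, so Proposition~\ref{propE} applies.

For instance, the tensor product of a Jacobi-finite Ginzburg dg algebra with a symmetric algebra is Gorenstein $3$-CY. Now take $\G=k[t]\ten_k k[x]/(x^2)$, where $t$ has even degree $-a<0$ and $x$ has degree $-b\leq0$. Here $d=a-b$ can be any integer, and both $\Cc$ and $\Ss$ are non-zero.

\section{The singularity category as a Calabi-Yau reduction}

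We can now state the main result.

\begin{thm}\label{thmmain}
Let $\G$ be a Gorenstein $(d+1)$-CY dg algebra. The categories $\Cc$ and $\Ss$ are $\Hom$-finite, Krull-Schmidt and $d$-CY.
\begin{enumerate}
\item Let $d\geq1$. The map $H^i\G\to\Hom_\Cc(\G,\G[i])$ is bijective for $i<d$. Thus $\G$ is $d$-rigid in $\Cc$ with endomorphism algebra $H^0\G$. If we put
$$\Zz=\{X\in\Cc\mid\Hom_\Cc(\G,X[i])=0\text{ for }0<i<d\},$$
there is a $k$-linear equivalence $\Zz/[\G]\simeq\Ss$. For $d\geq2$ it is a triangle equivalence, where $\Zz/[\G]$ has the triangulated structure of Iyama and Yoshino \cite[Section 4]{IYo}.
\item Let $d\leq0$. There is a $k$-linear equivalence
$$\Cc\simeq\{Y\in\Ss\mid\Hom_\Ss(Y,S[i])=0\text{ for }d\leq i\leq0\}.$$
\end{enumerate}
\end{thm}

For $d<0$, the subcategory in (2) is the one used for simple-minded reduction by Coelho Sim\~oes and Pauksztello \cite{CSP}. We do not compare the triangulated structures in that case.

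\subsection{Fundamental domains}

For an integer $a$, we define
$$\Ff_a=\{X\in\Tt\mid X\in\Dd_{\leq0}\text{ and }X^*\in\Dd_{\leq a}\}.$$
These subcategories increase with $a$. They are closed under direct factors, hence Krull-Schmidt. The point of the proof is that both quotients are described by members of this one family.

\subsubsection*{The cluster category}

\begin{prop}\label{domC}
The projection induces a $k$-linear equivalence $\Ff_{d-1}\to\Cc$.
\end{prop}

\begin{proof}
Let $F_Y=D(Y^*)[-n]$ be the first term of the triangle (\ref{triX}) for $Y$. The condition $Y^*\in\Dd_{\leq d-1}$ means that $F_Y\in\Dd_{\geq2}$. So for $X$ and $Y$ in $\Ff_{d-1}$, the map $\Hom_\Dd(X,Y)\to\Hom_\Dd(X,Y\ten E)$ is bijective. By Proposition~\ref{prophom}, the functor is fully faithful.

Let $X$ be in $\Tt$ and put $Y=\tau_{\leq0}(X\ten E)$. By (\ref{triX}), the module $Y$ is locally finite and $\tau_{\leq-j}X\simeq\tau_{\leq-j}Y$ for $j\gg0$. Therefore $Y$ lies in $\Tt$ and is isomorphic to $X$ in $\Cc$. Since $X\ten E$ and $Y\ten E$ are local, we have
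$$\RHom(S,F_Y)\simeq\RHom(S,Y)\simeq\RHom(S,\tau_{\geq1}(X\ten E))[-1]\in\Dd_{\geq2}.$$
Now $F_Y$ is bounded below, and its lowest non-zero homology has a non-zero socle. So $F_Y\in\Dd_{\geq2}$, that is, $Y\in\Ff_{d-1}$.
\end{proof}

\subsubsection*{The singularity category}

\begin{prop}\label{domS}
The projection induces a $k$-linear equivalence $\Ff_0/[\G]\to\Ss$. For $X$ and $Y$ in $\Ff_0$ and $0<i<d$, we have
$$\Hom_\Cc(X,Y[i])\simeq\Hom_\Dd(X,Y[i])\simeq\Hom_\Ss(X,Y[i]).$$
\end{prop}

\begin{proof}
Let $X$ and $Y$ be in $\Ff_0$. By (F2), the complex $Y\ten X^*$ lies in $\Dd_{\leq0}$, and the image of $H^0(\alpha_{X,Y})$ is $[\G](X,Y)$. Proposition~\ref{prophom} then gives full faithfulness and the second isomorphism. The first isomorphism holds because $F_Y\in\Dd_{\geq d+1}$.

Now let $X$ be any object of $\Tt$. By (F1), up to isomorphism in $\Ss$, we may assume that $X\in\Dd_{\leq0}$. Applying (F1) to $X^*$ with $j=0$, we get a triangle $Q\to X^*\to W\to Q[1]$ such that $W\in\Dd_{\leq0}$, $Q$ is perfect and $Q^*\in\Dd_{\leq-1}$. By Lemma~\ref{lemdual}, its dual is a triangle
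$$W^*\longrightarrow X\longrightarrow Q^*\longrightarrow W^*[1].$$
So $W^*$ is isomorphic to $X$ in $\Ss$. It lies in $\Dd_{\leq0}$, and so does $W^{**}\simeq W$. Hence $W^*\in\Ff_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
The first sentence follows from Theorem~\ref{thmCY} and from the two propositions above.\medskip

\textit{Step 1: The equivalence for $d\geq1$.}\smallskip\\
We have $\Hom_\Cc(\G,\G[i])\simeq H^iE$, and this is $H^i\G$ for $i<d$ by (\ref{triE}). For $X\in\Ff_{d-1}$ and $i\geq1$, the triangle (\ref{triX}) gives
$$\Hom_\Cc(\G,X[i])\simeq H^i(X\ten E)\simeq DH^{d-i}(X^*).$$
So $X$ lies in $\Zz$ if and only if it lies in $\Ff_0$. The equivalence of Proposition~\ref{domC} therefore restricts to $\Ff_0\simeq\Zz$, and Proposition~\ref{domS} yields $\Zz/[\G]\simeq\Ff_0/[\G]\simeq\Ss$.\medskip

\textit{Step 2: For $d\geq2$ it is a triangle equivalence.}\smallskip\\
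The suspension of $\Zz/[\G]$ is defined by triangles $X\to P\to X\langle1\rangle\to X[1]$ of $\Cc$, where $X\to P$ is a left $\add\G$-approximation. Its distinguished triangles come from the triangles $X\xrightarrow{f}Y\to W\to X[1]$ of $\Cc$ with terms in $\Zz$ such that $\Hom(f,\G)$ is onto. The connecting morphism $W\to X\langle1\rangle$ is given by a morphism from the second triangle to the first which extends $1_X$.

Let $f:X\to Y$ be a morphism of $\Ff_0$ such that $\Hom(f,\G)=H^0(f^*)$ is onto. Then the cone of $f$ in $\Tt$ lies in $\Ff_0$. So both triangles, and the morphism between them, can be constructed in $\Tt$ with terms in $\Ff_0$. The morphism $X\langle1\rangle\to X[1]$ becomes a functorial isomorphism in $\Ss$, and the claim follows.\medskip

\textit{Step 3: The equivalence for $d\leq0$.}\smallskip\\
The objects of $\Ff_{d-1}\subset\Ff_{-1}$ have no non-zero morphisms to $\G$. So the functor $\Ff_{d-1}\to\Ss$ is fully faithful by Proposition~\ref{domS}. Let us determine its image.

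Each object of $\Ss$ is represented by some $X\in\Ff_0$ without non-zero direct factors in $\add\G$. Each morphism $X\to\G$ sends $H^0X$ into the radical of $H^0\G$. Otherwise some morphism from $X$ to an indecomposable direct factor of $\G$ would be onto on $H^0$, hence split. It follows that $H^0(\alpha_{X,S})=0$. Since $\RHom(X,S)\in\Dd_{\geq0}$, Proposition~\ref{prophom} gives
$$\Hom_\Ss(X[1],S[i])\simeq H^{i}(S\ten X^*)\qquad\text{for }i\leq0.$$
By (F2), these spaces vanish for all $d\leq i\leq0$ if and only if $X\in\Ff_{d-1}$. Thus $X\mapsto X[1]$ is an equivalence from $\Ff_{d-1}\simeq\Cc$ onto the subcategory in (2). \qed

\subsection{Cluster-tilting and maximal rigid objects}

\begin{cor}\label{corCT}
Let $\G$ be Gorenstein $(d+1)$-CY with $d\geq2$.
\begin{enumerate}
\item For $M\in\Ff_0$, the object $\G\oplus M$ is $d$-rigid (resp. $d$-cluster-tilting) in $\Cc$ if and only if $M$ is $d$-rigid (resp. $d$-cluster-tilting) in $\Ss$.
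\item The object $\G$ is $d$-cluster-tilting in $\Cc$ if and only if $\Dd^b\G\subset\per\G$.
\item For $d=2$, the object $\G$ is maximal rigid in $\Cc$ if and only if $\Ss$ has no non-zero rigid object.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\Cc$ is $d$-CY, the subcategory $\Zz$ is also defined by $\Hom_\Cc(X,\G[i])=0$ for $0<i<d$. The statements then follow from $\Zz\simeq\Ff_0$ and Proposition~\ref{domS}.
\end{proof}

The inclusion in (2) holds when $\G$ is smooth. This gives back \cite[Theorem 2.1]{Ami} and its extension in \cite{Guo}.

\section{Converse statements}

\subsection{Necessity of the Gorenstein condition}

\begin{prop}\label{necessity}
Let $\G$ be a dg algebra satisfying (i) and (ii), and let $d\geq1$. Suppose that $\Cc$ is $\Hom$-finite and $d$-CY, and that $H^i\G\to\Hom_\Cc(\G,\G[i])$ is bijective for $i<d$. Then $\RHom_\G(S,\G)$ has finite-dimensional total homology.
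\end{prop}

\begin{proof}
Let $\G\to I$ be a quasi-isomorphism of right dg modules, where $I$ is homotopically injective and injective as a graded module. Let $R\subset I$ be the dg submodule of the elements which are annihilated by one of the dg ideals $\tau_{\leq-j}\G$. Then $I/R$ is the colimit of the complexes $\mathcal Hom^\bullet_\G(\tau_{\leq-j}\G,I)$. Hence $H^i(I/R)\simeq\Hom_\Cc(\G,\G[i])$, and the action of $H^*\G$ is given by composition in $\Cc$.

By hypothesis $H^iR$ vanishes for $i\leq d$, and $H^{n+p}R\simeq\Hom_\Cc(\G,\G[d+p])$ for $p\geq0$. Serre duality provides a linear form on $H^nR$ such that the pairings $H^{n+p}R\times H^{-p}\G\to k$ are perfect. This form is an element of $DH^nR=\Hom_\Dd(R,D\G[-n])$, and the corresponding morphism is invertible. In particular $\RHom(S,R)\simeq DS[-n]$.

Finally, each morphism of dg modules $S\to I[i]$ takes its values in $R[i]$. So $\Hom(S,\G[i])$ is a quotient of $\Hom(S,R[i])$.
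\end{proof}

Thus, for $d\geq1$ and a dg algebra satisfying (i), (ii) and (iii), the conclusions of Theorem~\ref{thmmain} hold for $\G$ and $\G^{op}$ if and only if (iv) holds.

\begin{rem}\label{tachikawa}
Suppose that $B$ is a symmetric algebra with a non-projective finite-dimensional module $M$ such that $\Ext^i_B(M,M)=0$ for all $i>0$. Tachikawa's second conjecture is the assertion that this does not happen. The algebra $\Lambda=\End_B(B\oplus M)$ is not self-injective and has infinite dominant dimension. By \cite[Section 3]{FK}, we have $\RHom_\Lambda(D\Lambda,\Lambda)\simeq\Lambda$ as bimodules. So $\G=\Lambda\ten_kk[t]$, with $t$ of degree $-2$, satisfies (i), (ii) and (iii) for $n=3$.

We have $\RHom_\G(S,\G)\simeq\RHom_\Lambda(S,\Lambda)[-3]$. If this complex were finite-dimensional, it would be $DS[-3]$ by Proposition~\ref{propE}, and $\Lambda$ would be self-injective. By Proposition~\ref{necessity}, the conclusions of Theorem~\ref{thmmain} fail for $\G$.
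\end{rem}

\subsection{Categories generated by a maximal rigid object}

The next result extends to maximal rigid objects the reconstruction by truncated endomorphism dg algebras, which is known for cluster-tilting objects (cf. \cite{KY}, \cite{KL}).

\begin{thm}\label{converse}
Let $E$ be a locally finite dg algebra such that $DE\simeq E[2]$ in $\Dd(E^e)$. Suppose that $E$ is a maximal rigid object of $\per E$. Then $\G=\tau_{\leq0}E$ is Gorenstein $3$-CY, and $?\ten_\G E$ induces a triangle equivalence $\Cc(\G)\simeq\per E$.
\end{thm}

\begin{proof}
We have $H^1E=0$. So the composition $E\simeq DE[-2]\to D\G[-2]$ identifies $\tau_{>0}E$ with $D\G[-2]$ in $\Dd(\G^e)$. We get a triangle (\ref{triE}) with $n=3$, and we have to show that $E$ is local.

By \cite[Corollary 2.5]{ZZ}, if $T$ is maximal rigid in a $\Hom$-finite Krull-Schmidt $2$-CY category, then each rigid object is the cone of a morphism of $\add T$. We apply this to $E[-1]$. Since $\add\G\simeq\add E$, there is a cone $P$ of a morphism of $\add\G$ such that $P\ten E\simeq E[-1]$. We have $P\in\Dd_{\leq0}$ and $P\ten D\G[-3]\in\Dd_{\geq2}$. So the morphism $P[1]\to P[1]\ten E\simeq E$ identifies $P[1]$ with $\tau_{\leq-1}E=\tau_{\leq-1}\G$. Therefore the inclusion $\tau_{\leq-1}\G\to\G$ becomes invertible after tensoring with $E$, that is, $H^0\G\ten E=0$. It follows that
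$$S\ten E\simeq S\ten_{H^0\G}(H^0\G\ten E)=0\qquad\text{and}\qquad\RHom(S,E)\simeq D(S\ten E)[-2]=0.$$
The same argument applies to $E^{op}$. By Proposition~\ref{propE}, the dg algebra $\G$ is Gorenstein $3$-CY.

The functor $\Cc(\G)\to\per E$ is fully faithful by Proposition~\ref{prophom} and adjunction. Its image contains $E$, and it is thick since $\Cc(\G)$ is Krull-Schmidt.
\end{proof}

\section{Cluster categories for Iwanaga-Gorenstein algebras}

\subsection{Definition and statement}

Let $d\geq2$. Let $A$ be a finite-dimensional algebra whose injective dimension is $\leq d$ as a right and as a left module. Then $DA$ is an invertible object of $\Dd(A^e)$, and $\langle DA\rangle=\per A$ on each side. Let $\Theta$ be a cofibrant bimodule resolution of $\RHom_A(DA,A)[d]$, the inverse of $DA[-d]$. We write $\Theta^j$, $j\in\mathbb Z$, for its tensor powers over $A$. They are perfect on each side. As in \cite{Kel} and \cite{Ami}, we form the tensor dg algebra
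$$\Pi=T_A(\Theta)=\bigoplus_{j\geq0}\Theta^j,$$
and we call $j$ the \emph{weight}.

We have $\Theta\in\Dd_{\leq0}$ and $H^0\Theta=\Ext^d_A(DA,A)$. From now on, we assume that this last bimodule is nilpotent. Then some power of $\Theta$ lies in $\Dd_{\leq-1}$. So the top degree of $\Theta^j$ tends to $-\infty$ as $j\to+\infty$, and $\Pi$ satisfies (i) and (ii). Moreover $S=A/\rad A$.

We define the \emph{cluster category of $A$} as $\Cc_A=\Cc(\Pi)$, and we write $\pi X=X\ten_A\Pi$ for $X\in\per A$. For $d=2$ and $A$ of finite global dimension, this is the category of \cite[Section 4.3]{Ami}.

\begin{thm}\label{thmalg}
Let $A$ be as above. The category $\Cc_A$ is $\Hom$-finite and $d$-CY. For $X$ and $Y$ in $\per A$ we have
$$\Hom_{\Cc_A}(\pi X,\pi Y)\simeq\bigoplus_{j\in\mathbb Z}\Hom_{\Dd A}(X,Y\ten_A\Theta^j).$$
The object $\pi A$ is $d$-rigid, its endomorphism algebra is $T_A\Ext^d_A(DA,A)$, and the reduction of $\Cc_A$ at $\pi A$ is $\Ss(\Pi)$. Moreover, the following are equivalent:
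\begin{enumerate}
\item $A$ has finite global dimension;
\item $\pi A$ is $d$-cluster-tilting;
\item $\Cc_A$ has a $d$-cluster-tilting object.
\end{enumerate}
\end{thm}

\subsection{Calabi-Yau property}

Keller's theorem on Calabi-Yau completions \cite{Kel} requires $A$ to be smooth. We use the trivial extension of $A$ instead.

\begin{prop}\label{propPi}
The dg algebra $\Pi$ is Gorenstein $(d+1)$-CY, and $E\simeq\bigoplus_{j\in\mathbb Z}\Theta^j$ in $\Dd(A^e)$.
\end{prop}

\begin{proof}
Let $N$ be the cone of the multiplication $\Theta\ten_A\Pi\to\Pi$. It is a perfect $\Pi$-module, isomorphic to $A$. Put $B=\RHom_\Pi(N,N)$ and $N^*=\RHom_\Pi(N,\Pi)$. All these objects are graded by weight.\medskip

\textit{Step 1: There is an isomorphism $DB\simeq B[n]$ of $B$-bimodules.}\smallskip\\
As an $A$-bimodule, $B$ is quasi-isomorphic to $A\oplus\Theta^{-1}[-1]$, with the two summands in weights $0$ and $-1$. Pass to the subalgebra in weights $\leq0$, and then to its quotient by the weights $\leq-2$. This shows that $B$ is quasi-isomorphic to the trivial extension $A\oplus DA[-n]$, which has the required property.\medskip

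\textit{Step 2: There is an isomorphism $DN\simeq N^*[n]$ of $\Pi$-$B$-bimodules.}\smallskip\\
The left module $N^*[1]$ is the cone of $\Pi\to\RHom_A(\Theta,\Pi)$, and this map is a quasi-isomorphism in weights $\geq0$. So $N^*$ has its homology in weight $-1$, and it is isomorphic to the left $A$-module $\Theta^{-1}[-1]=DA[-n]$. Thus $DN$ lies in $\langle N^*\rangle$ as a left $\Pi$-module.

The evaluation $N^*\ten_BN\ten_\Pi M\to M$ is invertible for $M=N^*$, since $N\ten_\Pi N^*\simeq B$. Hence it is invertible for $M=DN$. As $N\ten_\Pi DN\simeq DB$, we get isomorphisms of bimodules
$$DN\simeq N^*\ten_BDB\simeq N^*[n].$$

\textit{Step 3: Construction of the triangle (\ref{triE}).}\smallskip\\
Consider the evaluation $\RHom_\Pi(N,M)\ten_BN\to M$. Since $N$ is perfect, its cone is right orthogonal to the shifts of $N$. It is invertible if $M$ lies in the localizing subcategory generated by $N$ (cf. \cite{DG}). This is the case for $M=D\Pi$, since it is the homotopy colimit of the modules $D(\Pi/\Pi_{\geq j})$, and these are finite extensions of the perfect $A$-modules $D(\Theta^i)$. So we have a morphism of $\Pi$-bimodules
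$$\eps:\ D\Pi[-n]\simeq DN[-n]\ten_BN\simeq N^*\ten_BN\longrightarrow\Pi$$
whose cone $E$ satisfies $\RHom_\Pi(A,E)=0$. Then
$$\RHom_\Pi(S,E)\simeq\RHom_A(S,\RHom_\Pi(A,E))=0.$$
The same argument applies to $A^{op}$. By Proposition~\ref{propE}, the dg algebra $\Pi$ is Gorenstein $n$-CY.

The morphism $N^*\ten_BN\to\Pi$ preserves weights. Its source has its homology in weights $<0$, and its target in weights $\geq0$. So $E\simeq\Pi\oplus D\Pi[-d]$ in $\Dd(A^e)$. We conclude using $D(\Theta^j)[-d]\simeq\Theta^{-j-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmalg}}
The assertions preceding the equivalence follow from Theorem~\ref{thmmain} and Propositions~\ref{prophom} and~\ref{propPi}.

$1\Rightarrow2$: The module $S$ is perfect over $A$, and $A$ is perfect over $\Pi$. So Corollary~\ref{corCT} applies.

$2\Rightarrow3$: This is trivial.

$3\Rightarrow1$: We use a variant of the ghost lemma. Let $r:\Cc_A\to\Dd A$ be the triangle functor which sends $X$ to the restriction of $X\ten_\Pi E$. For a finite-dimensional $A$-module $M$, a projective resolution gives morphisms $M\to(\Omega M)[1]\to(\Omega^2M)[2]\to\cdots$. We claim that for all $X\in\Cc_A$, all $M$ and all $i$,
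$$\dim\Hom_{\Dd A}(rX,M[i])<\infty\qquad\text{and}\qquad\varinjlim_c\Hom_{\Dd A}(rX,(\Omega^cM)[c+i])=0.$$
The objects $X$ with these properties form a thick subcategory, so we may assume that $rX=\bigoplus_j\Theta^j$. The space $\Hom(\Theta^j,M[i])\simeq H^i(M\ten_A\Theta^{-j})$ vanishes for $|j|\gg0$. This is seen on the left hand side for $j\gg0$, and on the right hand side for $j\ll0$. Since each $\Theta^j$ is perfect, the claim follows.

Let $T$ be a $d$-cluster-tilting object. By the claim, there are integers $0=c_0<c_1<\dots<c_d=c$ such that, for $0\leq s<d$, the morphism $(\Omega^{c_s}S)[c_s]\to(\Omega^{c_{s+1}}S)[c_{s+1}]$ annihilates all morphisms from $rT[s]$. By \cite[Theorem 3.1]{IYo}, each $X\in\Cc_A$ lies in $\add T*\add T[1]*\dots*\add T[d-1]$, where $*$ denotes the class of extensions. Factoring successively through the cones, we see that $\delta:S\to(\Omega^cS)[c]$ annihilates every morphism $rX\to S$.

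Each $P\in\per A$ is a direct factor of $r\pi P$. So $\delta$ annihilates every morphism $P\to S$. Let $P$ be the part in degrees $\geq-c-1$ of a projective resolution of $S$. The cone of $P\to S$ lies in $\Dd_{\leq-c-2}$, so $\delta=0$. Hence $S$ has finite projective dimension. \qed

\section{Maximal rigid objects}

We keep the hypotheses of Section 4. Recall that a finite-dimensional $A$-module $M$ is \emph{Cohen-Macaulay} if $\Ext^i_A(M,A)=0$ for $i>0$. The stable category $\sCM A$ is equivalent to $\Dd^bA/\per A$, and $?\ten_ADA[-1]$ is a Serre functor on it (\cite{Buc}, \cite{AR}).

\subsection{The reduction in terms of Cohen-Macaulay modules}

\begin{prop}\label{propLES}
There is an essentially surjective triangle functor $\rho:\Ss(\Pi)\to\sCM A$. For $X$ and $Y$ in $\Ss(\Pi)$, there is a long exact sequence
\begin{multline*}
\cdots\to\Hom(X,Y[i])\xrightarrow{\ \rho\ }\sHom(\rho X,\rho Y[i])\\ \to D\sHom(\rho Y,\rho X[d-1-i])\to\Hom(X,Y[i+1])\to\cdots.
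\end{multline*}
\end{prop}

\begin{proof}
\textit{Step 1: Construction of $\rho$.}\smallskip\\
The subcategory $\langle A\rangle$ of $\Dd\Pi$ is contained in $\per\Pi\cap\Dd^b\Pi$. Let $P\in\per\Pi$ and $Y\in\Dd^b\Pi$. For $j\gg0$ there are no non-zero morphisms $P\ten_\Pi\Pi_{\geq j}\to Y$, for degree reasons. So each morphism $P\to Y$ factors through the object $P\ten_\Pi(\Pi/\Pi_{\geq j})$ of $\langle A\rangle$. By the calculus of fractions, the functor $\Dd^b\Pi/\langle A\rangle\to\Ss(\Pi)$ is therefore fully faithful. Its image generates $\Ss(\Pi)$, so it is an equivalence up to direct factors.

Restriction to $A$ gives a functor $\Dd^b\Pi/\langle A\rangle\to\sCM A$. It extends to $\Ss(\Pi)$ because $\sCM A$ is Krull-Schmidt. It is essentially surjective because each $A$-module is a $\Pi$-module via the projection $\Pi\to A$.\medskip

\textit{Step 2: The exact sequence.}\smallskip\\
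We write $K_\Pi$ and $K_A$ for the bifunctor $K$ over $\Pi$ and over $A$. For $V\in\Dd^bA$, the complex $\RHom_A(V,A)$ is bounded. So $H^0K_A$ computes the morphisms in $\Dd^bA/\per A$, by the proof of Proposition~\ref{prophom}. Since the top degree of $\Theta^j$ tends to $-\infty$, we also have
$$\RHom_A(V,\Pi)\simeq\prod_{j\geq0}\Theta^j\ten_A\RHom_A(V,A)\simeq\Pi\ten_A\RHom_A(V,A).$$
It follows that $K_\Pi(V\ten_A\Pi,Y)\simeq K_A(V,Y)$.

Now let $X$ and $Y$ be in $\Dd^b\Pi$. As $\Pi$ is a tensor algebra, $X$ is functorially the cone of a morphism $X\ten_A\Theta\ten_A\Pi\to X\ten_A\Pi$. We get a functorial triangle
$$K_\Pi(X,Y)\longrightarrow K_A(X,Y)\longrightarrow K_A(X\ten_A\Theta,Y)\longrightarrow K_\Pi(X,Y)[1].$$
By Serre duality in $\sCM A$, the $i$-th homology of the third term is $D\sHom(\rho Y,\rho X[d-1-i])$. The resulting exact sequence is functorial on $\Dd^b\Pi/\langle A\rangle$, so it extends to direct factors.
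\end{proof}

\begin{thm}\label{thmmax}
Let $d=2$.
\begin{enumerate}
\item If $\pi A$ is maximal rigid in $\Cc_A$, then each Cohen-Macaulay $A$-module $M$ with $\Ext^1_A(M,M)=0$ is projective.
\item If $\dim\sEnd(M)\leq\dim\Ext^1_A(M,M)$ for each Cohen-Macaulay $A$-module $M$, then $\pi A$ is maximal rigid in $\Cc_A$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Corollary~\ref{corCT} (3). For $X\in\Ss(\Pi)$ and $M=\rho X$, we have the exact sequence
$$\End(X)\xrightarrow{\ \rho\ }\sEnd(M)\xrightarrow{\ \mu\ }D\Ext^1_A(M,M)\to\Hom(X,X[1])\to\Ext^1_A(M,M).$$
If $M$ is rigid, then so is $X$. Since $\rho$ is essentially surjective, this proves (1).

Now let $X$ be non-zero and rigid. Then $M$ is non-zero in $\sCM A$ by Proposition~\ref{propLES}. The map $\mu$ is onto and its kernel contains $1_M$. So $\dim\sEnd(M)>\dim\Ext^1_A(M,M)$, which proves (2).
\end{proof}

\subsubsection*{Example}
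Let $A$ be the path algebra of an oriented cycle of length $2$ modulo the paths of length $2$. It is self-injective, so Theorem~\ref{thmalg} applies. Its simple modules are rigid and not projective. Hence $\pi A$ is not maximal rigid in $\Cc_A$. So Amiot's theorem does not extend to the Gorenstein case by merely replacing `cluster-tilting' with `maximal rigid'.

\subsection{Symmetrizable Cartan matrices}

\begin{prop}\label{proporder}
Let $\Lambda$ be a $k[[t]]$-algebra which is free of finite rank and has global dimension $\leq2$. Suppose that the Cartan matrix of $A=\Lambda/t\Lambda$ has non-zero determinant. Then, for $d=2$, the object $\pi A$ is maximal rigid in $\Cc_A$, with endomorphism algebra $A$.
\end{prop}

\begin{proof}
For each right or left $A$-module $M$, we have $\Ext^i_A(M,A)\simeq\Ext^{i+1}_\Lambda(M,\Lambda)$. So $A$ has injective dimension $\leq1$ on both sides, and $\Ext^2_A(DA,A)=0$. Thus Theorem~\ref{thmalg} applies, and $\End(\pi A)=A$.

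Let $M$ be Cohen-Macaulay. The same formula shows that $M$ has a projective resolution $0\to P_1\to P_0\to M\to0$ over $\Lambda$. Tensoring with $A$ gives an exact sequence
$$0\to M\to P_1/tP_1\to P_0/tP_0\to M\to0.$$
Hence $M\simeq M[2]$ in $\sCM A$. Therefore
$$h(Y)=\dim\sHom(M,Y)-\dim\sHom(M,Y[1])$$
is additive on the triangles of $\Dd^bA/\per A$. It defines a homomorphism $K_0(\Dd^bA)\to\mathbb Z$ which vanishes on the classes of the projective modules. These generate a subgroup of finite index, so $h=0$. In particular $h(M)=0$, and Theorem~\ref{thmmax} (2) applies.
\end{proof}

Let $C$ be a symmetrizable generalized Cartan matrix with symmetrizer $\mathrm{diag}(c_1,\dots,c_m)$ and with an acyclic orientation. Let $H$ be the algebra associated with these data in \cite{GLS1}. It is a tensor algebra over $\prod_ik[\epsilon_i]/(\epsilon_i^{c_i})$, and its quiver has no oriented cycles other than loops. So the Cartan matrix of the algebra $H$ is triangular, with diagonal entries $c_i$.

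In \cite{GLS2}, it is written as $H=\widehat H/\epsilon\widehat H$, where $\widehat H$ is a $k[[\epsilon]]$-algebra which is free of finite rank. The algebra $\widehat H$ is the tensor algebra, over the hereditary ring $\prod_ik[[\epsilon_i]]$, of a bimodule which is projective on both sides. So it has global dimension $\leq2$. Combining Theorem~\ref{thmalg} and Proposition~\ref{proporder}, we obtain:

\begin{cor}\label{corGLS}
The category $\Cc_H$ is $\Hom$-finite and $2$-CY, and it has a maximal rigid object with endomorphism algebra $H$. It has a cluster-tilting object if and only if $c_i=1$ for all $i$.
\end{cor}

\begin{proof}
Only the last assertion remains to be checked. If all the $c_i$ are equal to $1$, then $H$ is hereditary. Conversely, if $H$ has finite global dimension, then its Cartan determinant $\prod_ic_i$ is a unit of $\mathbb Z$.
\end{proof}

\begin{thebibliography}{BMRRT}

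\bibitem[Ami]{Ami} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier \textbf{59} (2009), 2525--2590.

\bibitem[AR]{AR} M.~Auslander and I.~Reiten, \emph{Cohen-Macaulay and Gorenstein Artin algebras}, Progr. Math. \textbf{95}, Birkh\"auser, 1991, 221--245.

\bibitem[BMRRT]{BMRRT} A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006).

\bibitem[BMV]{BMV} A.~B.~Buan, R.~Marsh and D.~F.~Vatne, \emph{Cluster structures from 2-Calabi-Yau categories with loops}, Math. Z. \textbf{265} (2010).

\bibitem[Buc]{Buc} R.-O.~Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem[BIKR]{BIKR} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, \emph{Cluster tilting for one-dimensional hypersurface singularities}, Adv. Math. \textbf{217} (2008).

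\bibitem[CSP]{CSP} R.~Coelho Sim\~oes and D.~Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi-Yau triangulated categories}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem[DG]{DG} W.~G.~Dwyer and J.~P.~C.~Greenlees, \emph{Complete modules and torsion modules}, Amer. J. Math. \textbf{124} (2002).

\bibitem[FK]{FK} M.~Fang and S.~Koenig, \emph{Endomorphism algebras of generators over symmetric algebras}, J. Algebra \textbf{332} (2011).

\bibitem[GLS1]{GLS1} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. \textbf{209} (2017).

\bibitem[GLS2]{GLS2} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules and Schur roots}, Math. Z. \textbf{295} (2020).

\bibitem[GS]{GS} J.~P.~C.~Greenlees and G.~Stevenson, \emph{Morita theory and singularity categories}, Adv. Math. \textbf{365} (2020).

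\bibitem[Guo]{Guo} L.~Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra \textbf{215} (2011).

\bibitem[HI]{HI} N.~Hanihara and O.~Iyama, \emph{Silting correspondences and Calabi-Yau dg algebras}, arXiv:2508.12836.

\bibitem[IYa1]{IYa1} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem[IYa2]{IYa2} O.~Iyama and D.~Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot-Guo-Keller}, Amer. J. Math. \textbf{142} (2020).

\bibitem[IYo]{IYo} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen-Macaulay modules}, Invent. Math. \textbf{172} (2008).

\bibitem[Jin]{Jin} H.~Jin, \emph{Cohen-Macaulay differential graded modules and negative Calabi-Yau configurations}, Adv. Math. \textbf{374} (2020).

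\bibitem[KY]{KY} M.~Kalck and D.~Yang, \emph{Relative singularity categories III: Cluster resolutions}, preprint, 2020.

\bibitem[Kel]{Kel} B.~Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M.~Van den Bergh, J. Reine Angew. Math. \textbf{654} (2011).

\bibitem[KL]{KL} B.~Keller and J.~Liu, \emph{On Amiot's conjecture}, arXiv:2311.06538.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 503--531.

\bibitem[Pla]{Pla} P.-G.~Plamondon, \emph{Cluster characters for cluster categories with infinite-dimensional morphism spaces}, Adv. Math. \textbf{227} (2011).

\bibitem[Tom]{Tom} R.~Tomonaga, \emph{Auslander correspondence for higher stable dg categories and cluster Morita theory}, arXiv:2608.30740.

\bibitem[Wu]{Wu} Y.~Wu, \emph{Relative cluster categories and Higgs categories}, Adv. Math. \textbf{424} (2023).

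\bibitem[ZZ]{ZZ} Y.~Zhou and B.~Zhu, \emph{Maximal rigid subcategories in 2-Calabi-Yau triangulated categories}, J. Algebra \textbf{348} (2011).

\end{thebibliography}

\end{document}
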